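\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\baire}{\mathcal{N}}
\newcommand{\ip}[1]{\langle {#1} \rangle}
\newcommand{\sm}{\smallsetminus}
\newcommand{\inv}{^{-1}}
\newcommand{\bx}{\mathbf{x}}

\title{$\Delta^1_1$ Effectivization by Baire Category and Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Thornton's effectivization theorem: if a $\Delta^1_1$ set is covered by countably many Borel sets with a given independence and closure property, then it is covered by a $\Delta^1_1$ sequence of such sets. Gandy--Harrington forcing is replaced by the Baire category theorem for effectively closed sets, together with a permutation of coordinates. The argument needs no absoluteness, Choquet games, or basis theorems. It also yields the abstract form of the theorem, for all reflectable properties, and it applies to covers of $\Sigma^1_1$ sets.
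\end{abstract}

\section{Introduction}

A Borel solution to a combinatorial problem can be much harder to define than the problem itself. It follows from work of Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} that some $\Delta^1_1$ graph has Borel 3-colorings but no $\Delta^1_1$ one. With countably many colors this cannot happen, by the effective $G_0$ dichotomy \cite{KST} (see \cite{Lecomte} for hypergraphs). Thornton discovered that many effectivization results of the latter kind can be obtained without proving a dichotomy. The main theorem of that work \cite[Lemma 3.4 and Theorem 3.5]{Thornton} turns any countable cover of a $\Delta^1_1$ set by Borel sets with a property $\Phi$ into a $\Delta^1_1$ cover by sets with $\Phi$. Here $\Phi$ may say that a set is independent for one $\Sigma^1_1$ relation and closed under another, or, more abstractly, $\Phi$ may be any reflectable property. This note gives a simpler proof of that theorem.

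Our tool is the topology on sequences of reals whose basic sets are given by $\Pi^0_1$ conditions on finitely many coordinates. These sets are closed in the usual sense, so the textbook proof of the Baire category theorem applies to them. The topology is also invariant under permuting coordinates, so we can place several copies of a basic set side by side and join them by an edge. It follows that if the first coordinate of a typical point of a basic set lies in an independent set, then the whole projection of that basic set is independent. This is Lemma \ref{swap}. Closure properties reduce to the same lemma.

The proof in \cite{Thornton} rests on Gandy--Harrington forcing in all finite dimensions. One must know that a generic filter determines a point lying in all of its conditions, that the coordinates of a generic tuple are generic, and that the hypotheses persist in generic extensions. Closure properties then call for an induction on the forcing relation and the second reflection theorem. One could trade the forcing for the Gandy--Harrington topology, as in \cite{HKL}, at the price of showing that this nonmetrizable topology is Baire. Closest to our approach is Sami's Polish substitute for that topology \cite{Sami}, which is also obtained by declaring countably many closed sets open. Its basic properties come from an induction along the hyperarithmetical hierarchy and Gandy's basis theorem. We need only Baire category and the three textbook facts listed below.

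Several ideas are borrowed. Discarding all the good $\Delta^1_1$ sets and showing that nothing is left is the strategy of \cite{Thornton}, and goes back to Harrington's proof of Silver's theorem. Witnesses to $\Sigma^1_1$ statements are carried along in the usual proof that the Gandy--Harrington topology is Baire, and copies of a configuration are joined by an edge in the proofs of the $G_0$ dichotomy \cite{KST, Miller}. What we have not seen elsewhere is the step of making the witnesses part of the space, so that symmetry does the work of the lemmas on projecting generics.

In Section \ref{example} we give the category argument and apply it to colorings. In Section \ref{general} we prove the main theorem (Theorem \ref{main}) and then its abstract form (Theorem \ref{abstract}). Forcing appears only at that last step, because reflectability is defined in terms of it. In Section \ref{application} we illustrate the theorem with smooth equivalence relations. We do not revisit the technical and transfinite variations in \cite{Thornton}, or its dichotomies.

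\subsection{Conventions and Notation}

We write $\baire$ for $\omega^\omega$, and $N_s$ for the set of reals extending $s\in\omega^{<\omega}$. Pointclasses are lightface, and everything relativizes. For $H\subseteq\baire^k$ with $k\geq 1$, a set $A\subseteq \baire$ is \textbf{$H$-independent} if $A^k\cap H=\emptyset$.

The $\Sigma^1_1$ subsets of $\baire^k$ are the projections of the $\Pi^0_1$ subsets of $\baire^{k+1}$. Besides this and the usual closure properties of $\Sigma^1_1$, we use the following facts; see \cite[Chapter 4]{Mos} and \cite[\S 3]{HKL}.
\begin{description}
\item[Separation.] If two $\Sigma^1_1$ sets are disjoint, then some $\Delta^1_1$ set contains the first and misses the second.
\item[Uniformization.] Any $\Pi^1_1$ subset of $\baire\times\omega$ or $\omega\times\omega$ contains the $\Pi^1_1$ graph of a function with the same domain.
\item[Coding.] There are a $\Pi^1_1$ set $W\subseteq\omega$ and an enumeration $\ip{D_e:e\in W}$ of the $\Delta^1_1$ subsets of $\baire$ such that ``$e\in W$ and $x\in D_e$'' and ``$e\in W$ and $x\notin D_e$'' are both $\Pi^1_1$.
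\end{description}

A total function $g$ into $\omega$ with $\Pi^1_1$ graph is $\Delta^1_1$, since $g(a)\neq e$ if and only if $g(a)=e'$ for some $e'\neq e$. A \textbf{$\Delta^1_1$ sequence} of $\Delta^1_1$ sets is one of the form $\ip{D_{g(i)}:i\in\omega}$, where $g:\omega\to W$ is $\Delta^1_1$. In this case $\{(i,x):x\in D_{g(i)}\}$ is $\Delta^1_1$.

\section{A first example}\label{example}

We start with countable colorings. The first two lemmas contain all of the category theory of Baire that the general case will need.

\begin{dfn}
A \textbf{cell} is a set of the form
\[C=\{z\in\baire^\omega:(z_0,\dots,z_{n-1})\in F\},\]
where $n\geq 1$ and $F\subseteq\baire^n$ is $\Pi^0_1$. We write $\pi(z)=z_0$, so the sets $\pi(C)$ are exactly the $\Sigma^1_1$ subsets of $\baire$.
\end{dfn}

Cells are closed under finite intersections and include the standard basic open subsets of $\baire^\omega$. So they form a basis for a topology refining the product topology. \emph{All category notions below refer to this finer topology.} It has three features that we need.
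\begin{enumerate}
\item Nonempty cells are nonmeager. Indeed, fix a complete metric for the product topology. Given a nonempty cell $C_0$ and dense open sets $U_m$, choose nonempty cells $C_{m+1}\subseteq C_m\cap U_m$ of diameter at most $2^{-m}$. They are closed for the metric, so they have a common point.
\item If $B\subseteq\baire$ is Borel, then $\pi\inv(B)$ is Borel, and so has the Baire property.
\item Permutations of the coordinates take cells to cells, and so are homeomorphisms.
\end{enumerate}

Say that $B\subseteq\baire$ \textbf{fills} a cell $C$ if $C\neq\emptyset$ and $z_0\in B$ for comeagerly many $z\in C$.

\begin{lem}\label{fill}
If Borel sets $\ip{B_i:i\in\omega}$ cover a nonempty $\Sigma^1_1$ set $P$, then some $B_i$ fills a cell $C$ with $\pi(C)\subseteq P$.
\end{lem}
\begin{proof}
Take a cell $C_0$ with $\pi(C_0)=P$. The sets $\pi\inv(B_i)$ cover $C_0$, so one of them is nonmeager in $C_0$. By the Baire property, it is comeager in a nonempty cell $C\subseteq C_0$.
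\end{proof}

\begin{lem}\label{swap}
Let $H\subseteq\baire^k$ be $\Sigma^1_1$. If an $H$-independent set $B$ fills a cell $C$, then $\pi(C)$ is $H$-independent.
\end{lem}
\begin{proof}
Let $C$ be given by $F\subseteq\baire^n$, and let $H$ be the projection of a $\Pi^0_1$ set $Q\subseteq\baire^{k+1}$. Divide the first $kn$ coordinates into $k$ blocks of length $n$, and for $j<k$ set
\[C_j=\{z:(z_{jn},\dots,z_{jn+n-1})\in F\}.\]
Exchanging blocks $0$ and $j$ shows that $z_{jn}\in B$ for comeagerly many $z\in C_j$. Now consider the cell
\[C^*=C_0\cap\dots\cap C_{k-1}\cap\{z:(z_0,z_n,\dots,z_{(k-1)n},z_{kn})\in Q\}.\]
Comeagerly many $z\in C^*$ satisfy $(z_0,z_n,\dots,z_{(k-1)n})\in B^k\cap H$. Since $B^k\cap H=\emptyset$, the cell $C^*$ is meager, hence empty. But any $(x_0,\dots,x_{k-1})\in\pi(C)^k\cap H$ would give a point of $C^*$: put an element of $F$ beginning with $x_j$ in block $j$, and a witness for $Q$ in coordinate $kn$.
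\end{proof}

To pass from $\Sigma^1_1$ sets to $\Delta^1_1$ sets we use a well-known form of separation.

\begin{lem}\label{separate}
If $H\subseteq\baire^k$ is $\Sigma^1_1$, then every $H$-independent $\Sigma^1_1$ set $A$ has an $H$-independent $\Delta^1_1$ superset.
\end{lem}
\begin{proof}
Suppose a product $A_0\times\dots\times A_{k-1}$ of $\Sigma^1_1$ sets misses $H$. Then $A_j$ is disjoint from the $\Sigma^1_1$ set $\{x_j:\bx\in H\mbox{ and }x_l\in A_l\mbox{ for all }l\neq j\}$. By separation, we can enlarge $A_j$ to a $\Delta^1_1$ set so that the product still misses $H$. Starting from $A^k$, do this for each $j$ in turn, and intersect the $k$ resulting sets.
\end{proof}

The next result is a consequence of the effective $G_0$ dichotomy \cite{KST}. It is not needed later, but it shows how the lemmas fit together.

\begin{thm}
A $\Sigma^1_1$ graph $G$ on $\baire$ with a countable Borel coloring has a countable $\Delta^1_1$ coloring.
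\end{thm}
\begin{proof}
The set $V=\{e\in W:D_e\mbox{ is $G$-independent}\}$ is $\Pi^1_1$, so $P=\baire\sm\bigcup_{e\in V}D_e$ is $\Sigma^1_1$. If $P\neq\emptyset$, then some color class fills a cell $C$ with $\pi(C)\subseteq P$. By Lemmas \ref{swap} and \ref{separate}, $\pi(C)\subseteq D_e$ for some $e\in V$, which is absurd. So $P=\emptyset$, and uniformizing $\{(x,e):e\in V,\ x\in D_e\}$ gives the coloring.
\end{proof}

\section{General Results}\label{general}

We now allow the covering sets to be subject to a closure condition as well. The following is equivalent to \cite[Definitions 3.1 and 3.2]{Thornton}, where the $\Sigma^1_1$ relations are written as projections of $\Delta^1_1$ relations.

\begin{dfn}
For $R\subseteq\baire^\ell\times\baire$ with $\ell\geq1$, and $A\subseteq\baire$, let
\[R[A]=\{y:(\exists\bx\in A^\ell)\;(\bx,y)\in R\}.\]
Say that $A$ is \textbf{$R$-closed} if $R[A]\subseteq A$. A \textbf{closure property} is the property of being $R$-closed for a fixed $\Sigma^1_1$ relation $R$. An \textbf{independence property} is the property of being $H$-independent for a fixed $\Sigma^1_1$ relation $H$.
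\end{dfn}

Fix such $H$ and $R$, and call a set \textbf{good} if it is $H$-independent and $R$-closed. Our first lemma is a special case of the second reflection theorem \cite{HMS}. It follows from Lemma \ref{separate} by the standard iteration.

\begin{lem}\label{hull}
Every good $\Sigma^1_1$ set $A$ has a good $\Delta^1_1$ superset.
\end{lem}
\begin{proof}
Let $V=\{e\in W:A\subseteq D_e\}$. For $e\in V$, the set $A$ is independent for the $\Sigma^1_1$ relation $\{\bx:(\exists y\notin D_e)\;(\bx,y)\in R\}$. So Lemma \ref{separate} gives $e'$ such that
\[e,e'\in V\quad\mbox{and}\quad R[D_{e'}]\subseteq D_e.\]
This condition on $(e,e')$ is $\Pi^1_1$. Let $g:V\to V$ uniformize it. Using Lemma \ref{separate} again, choose $e_0\in V$ with $D_{e_0}$ $H$-independent, and put $e_{m+1}=g(e_m)$. The map $m\mapsto e_m$ is total with $\Pi^1_1$ graph, so $D=\bigcap_m D_{e_m}$ is a $\Delta^1_1$ superset of $A$. It is $H$-independent, and it is $R$-closed because $R[D]\subseteq R[D_{e_{m+1}}]\subseteq D_{e_m}$ for all $m$.
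\end{proof}

No new category argument is required for closure, because having a good superset is just a conjunction of independence properties.

\begin{lem}\label{closure}
If a good set $B$ fills a cell $C$, then $\pi(C)$ has a good $\Delta^1_1$ superset.
\end{lem}
\begin{proof}
Adding all pairs $(\bx,x_0)$ to $R$ does not change which sets are $R$-closed, so we may assume $A\subseteq R[A]$ for all $A$. Write $R^m[A]$ for the $m$th iterate. Define $\Sigma^1_1$ relations $H_m$ as follows: $H_0=H$, and if $H_m$ has arity $r$, then
\[H_{m+1}=\{(\bx_1,\dots,\bx_r)\in\baire^{\ell r}:(\exists(y_1,\dots,y_r)\in H_m)(\forall j)\;(\bx_j,y_j)\in R\}.\]
A set $A$ is $H_{m+1}$-independent exactly when $R[A]$ is $H_m$-independent. So $A$ is $H_m$-independent exactly when $R^m[A]$ is $H$-independent.

Since $R^m[B]=B$, the set $B$ is $H_m$-independent for every $m$. By Lemma \ref{swap}, so is $\pi(C)$. Hence the increasing union $\bigcup_m R^m[\pi(C)]$ is good. It is also $\Sigma^1_1$, since its elements are the last terms of the finite sequences in which each term lies in $\pi(C)$ or is obtained by $R$ from earlier terms. Now apply Lemma \ref{hull}.
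\end{proof}

\begin{thm}[cf.~{\cite[Lemma 3.4 and Theorem 3.5]{Thornton}}]\label{main}
Let $\Phi$ be the conjunction of an independence property and a closure property. If a nonempty\footnote{Here and in Theorem \ref{abstract}, nonemptiness serves only to ensure that there is some $\Delta^1_1$ set with $\Phi$ to enumerate. The empty set is covered by the empty family.} $\Sigma^1_1$ set $X\subseteq\baire$ is covered by countably many Borel sets satisfying $\Phi$, then $X$ is covered by a $\Delta^1_1$ sequence of $\Delta^1_1$ sets satisfying $\Phi$.
\end{thm}
\begin{proof}
We use two facts about $\Phi$. The first is immediate from coding, and the second is Lemma \ref{closure}.
\begin{enumerate}
\item[(a)] The set $V=\{e\in W:\Phi(D_e)\}$ is $\Pi^1_1$.
\item[(b)] If a Borel set satisfying $\Phi$ fills a cell $C$, then $\pi(C)\subseteq D_e$ for some $e\in V$.
\end{enumerate}
By (a), $P=X\sm\bigcup_{e\in V}D_e$ is $\Sigma^1_1$. If $P$ were nonempty, then by Lemma \ref{fill} one of the given Borel sets would fill a cell $C$ with $\emptyset\neq\pi(C)\subseteq P$, contrary to (b). So $X\subseteq\bigcup_{e\in V}D_e$.

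To extract a $\Delta^1_1$ sequence, let $h$ uniformize $\{(x,e):e\in V,\ x\in D_e\}$. As $h$ is defined on all of $X$,
\[h[X]=\{e:(\exists x\in X)(\forall e'\neq e)\;(x,e')\notin h\}\]
is a $\Sigma^1_1$ subset of $V$. Separation gives a $\Delta^1_1$ set $S$ with $h[X]\subseteq S\subseteq V$. Let $g(i)=i$ for $i\in S$, and $g(i)=\min S$ otherwise. Then $\ip{D_{g(i)}:i\in\omega}$ is as required.
\end{proof}

Further examples are built in \cite[Lemma 3.4]{Thornton} from $\Delta^1_1$ bijections and countable disjunctions, and the same proof handles them. If $f$ is a $\Delta^1_1$ bijection of $\baire$ and $\Phi$ is as in Theorem \ref{main}, then so is the property $\Phi(f[A])$ of $A$: pull $H$ and $R$ back along $f$. Condition (b) passes to arbitrary disjunctions, and (a) passes to $\bigvee_j\Phi_j$ when it holds uniformly in $j$.

\subsection{Reflectable properties}

It remains to treat the abstract form of the theorem. The conditions of Gandy--Harrington forcing are the nonempty $\Sigma^1_1$ subsets of $\baire$, ordered by inclusion. The name $\dot x$ denotes the union of those $s$ for which $N_s$ is in the generic filter, and Borel sets are interpreted in the extension through their codes.

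\begin{dfn}[{\cite[Definition 3.3]{Thornton}}]
A property $\Phi$ of subsets of $\baire$ is \textbf{reflectable} if:
\begin{enumerate}
\item[(R1)] $\Phi$ is $\Pi^1_1$ on $\Delta^1_1$, that is, $\{e\in W:\Phi(D_e)\}$ is $\Pi^1_1$;
\item[(R2)] for Borel $B$, the statement $\Phi(B)$ is absolute to Gandy--Harrington extensions, in each finite dimension;
\item[(R3)] if $B$ is Borel, $\Phi(B)$ holds, and a condition $A$ forces $\dot x\in B$, then $A$ has a $\Delta^1_1$ superset satisfying $\Phi$.
\end{enumerate}
\end{dfn}

To translate (R3) into our language we need only the recursive clauses for the forcing relation:
\begin{itemize}
\item $A\Vdash\dot x\in N_s$ if and only if $A\subseteq N_s$;
\item $A\Vdash\dot x\in\bigcap_m B_m$ if and only if $A\Vdash\dot x\in B_m$ for all $m$;
\item $A\Vdash\dot x\notin B$ if and only if no condition $A'\subseteq A$ forces $\dot x\in B$.
\end{itemize}

\begin{lem}\label{dictionary}
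A Borel set $B$ fills a nonempty cell $C$ if and only if $\pi(C)\Vdash\dot x\in B$.
\end{lem}
\begin{proof}
First, the conditions below $\pi(C)$ are exactly the sets $\pi(C')$ for nonempty cells $C'\subseteq C$. Indeed, if $C$ is given by $F\subseteq\baire^n$, and $A'\subseteq\pi(C)$ is the projection of a $\Pi^0_1$ set $F'\subseteq\baire^2$, then $A'=\pi(\{z\in C:(z_0,z_n)\in F'\})$.

Now induct on $B$, for all $C$ at once. Since $\pi\inv(N_s)$ is clopen, $N_s$ fills $C$ if and only if $\pi(C)\subseteq N_s$. A countable intersection fills $C$ if and only if each of its terms does. By the Baire property, $\baire\sm B$ fills $C$ if and only if $B$ fills no cell $C'\subseteq C$. In view of the first paragraph, these match the three clauses above.
\end{proof}

\begin{thm}[cf.~{\cite[Theorem 3.5]{Thornton}}]\label{abstract}
Theorem \ref{main} holds for every property $\Phi$ satisfying \textup{(R1)} and \textup{(R3)}. In particular, it holds for every reflectable property.
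\end{thm}
\begin{proof}
The proof of Theorem \ref{main} used only (a) and (b). Condition (R1) is (a). Every forcing condition has the form $\pi(C)$, so by Lemma \ref{dictionary}, (R3) is equivalent to (b).
\end{proof}

This equivalence also recovers the fact that the properties in Theorem \ref{main} are reflectable. They satisfy (a) and (b), and (R2) is an instance of $\mathbf{\Pi}^1_1$ absoluteness.

\section{An application}\label{application}

We close with a theorem of Harrington, Kechris, and Louveau \cite{HKL}, which is reproved by forcing in \cite[Theorem 2.3]{Thornton}. As in the latter proof, we cover the complement of the equivalence relation. We identify $\baire^2$ and $\omega\times\baire$ with $\baire$ by recursive homeomorphisms.

\begin{thm}
A $\Delta^1_1$ equivalence relation $E$ on $\baire$ that has a Borel reduction to equality on $2^\omega$ has a $\Delta^1_1$ such reduction.
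\end{thm}
\begin{proof}
We may assume $E\neq\baire^2$. For $S\subseteq\baire^2$, let $\Phi(S)$ say that no $(x,y),(x',y')\in S$ satisfy $x\mathrel{E}y'$. This is an independence property. If $g$ is a Borel reduction, then the sets
\[\{(x,y):g(x)(n)=b\mbox{ and }g(y)(n)\neq b\}\qquad(n\in\omega,\ b\in 2)\]
satisfy $\Phi$ and cover $\baire^2\sm E$. Theorem \ref{main}, with $R=\emptyset$, gives a $\Delta^1_1$ sequence $\ip{S_i:i\in\omega}$ that does the same. By $\Phi$, the $\Sigma^1_1$ sets
\[A=\{(i,u):(\exists(x,y)\in S_i)\;u\mathrel{E}x\},\qquad H=\{(i,y):(\exists x)\;(x,y)\in S_i\}\]
are disjoint. Also, $A$ is closed under passing from $(i,u)$ to $(i,u')$ when $u\mathrel{E}u'$. By Lemma \ref{hull} with $k=\ell=1$, some $\Delta^1_1$ set $D\supseteq A$ has this closure property and misses $H$.

Define $f:\baire\to2^\omega$ by letting $f(x)(i)=1$ exactly when $(i,x)\in D$. Then $f$ is $\Delta^1_1$ and constant on $E$-classes. If $(x,y)\notin E$, then $(x,y)\in S_i$ for some $i$, so $f(x)(i)=1$ and $f(y)(i)=0$.
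\end{proof}

\end{document}
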